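# Non-explosion for the Keller–Segel equation by pairwise averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Tardy gave a short proof that the planar parabolic–elliptic Keller–Segel equation has a global weak solution, with a bound on negative moments, for every initial measure of mass $M<8\pi$. We give a simpler proof of their full theorem. The solution is a limit of an explicit recursion: average a random point with an independent copy, then add Gaussian noise. The threshold $8\pi$ follows from the convexity of the exponential. No existence theory for partial or stochastic differential equations is used.

## 1. Introduction

### The theorem

The Keller–Segel equation on $\mathbb R^2$ is
$$
\partial_t f+\nabla\cdot\big(f\,(K*f)\big)=\Delta f,
\qquad K(x)=-\frac{x}{2\pi|x|^2},\quad K(0)=0 .
$$
Write $\mu(\varphi)=\int\varphi\,d\mu$. Let $C^k_b$ be the space of $C^k$ functions on $\mathbb R^2$ whose derivatives of order $0,\dots,k$ are bounded. For $\varphi\in C_b^2$ put
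$$
H_\varphi(x,y)=K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big).
$$
This function is bounded by $\|\nabla^2\varphi\|_\infty/(2\pi)$ and is continuous off the diagonal $\{x=y\}$.

As in [FT], a *global weak solution* of mass $M$ is a weakly continuous family $(f_t)_{t\ge0}$ of nonnegative measures of mass $M$ such that, for all $\varphi\in C_b^2$ and $t\ge0$,
$$
f_t(\varphi)=f_0(\varphi)+\int_0^t\Big[f_s(\Delta\varphi)+\tfrac12(f_s\otimes f_s)(H_\varphi)\Big]\,ds. \tag{1}
$$
Weak convergence means convergence against bounded continuous functions.

**Theorem.** *Let $f_0$ be a nonnegative measure on $\mathbb R^2$ of mass $M\in(0,8\pi)$, and put $\alpha=1-M/(8\pi)$. There is a global weak solution $f$ with initial condition $f_0$ such that*
$$
\int e^{-\lambda|x-z|^2}f_t(dx)\le \frac{M}{(1+4\lambda t)^{\alpha}}
\qquad\text{for all } t,\lambda>0,\ z\in\mathbb R^2. \tag{2}
$$
*Moreover, for every $\gamma\in(M/(4\pi),2)$ there is a constant $A_{M,\gamma}$, depending only on $M$ and $\gamma$, such that for all $T>0$,*
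$$
\int_0^T\!\!\iint|x-y|^{\gamma-2}f_t(dx)f_t(dy)\,dt\le A_{M,\gamma}\,T^{\gamma/2}\le A_{M,\gamma}(1+T). \tag{3}
$$

Existence, together with the bound $A_{M,\gamma}(1+T)$ in (3), is the main theorem of Fournier and Tardy [FT].

### Previous results

Blanchet, Dolbeault and Perthame [BDP] proved global existence for $M<8\pi$ when the entropy and the second moment are finite. They used the sharp logarithmic Hardy–Littlewood–Sobolev inequality. Wei [W] treated all integrable data with $M\le8\pi$, using monotonicity formulas for the backward heat kernel.

Bedrossian and Masmoudi [BM] built local mild solutions from measures whose atoms are smaller than $8\pi$; Biler and Zienkiewicz [BZ] gave another proof of local existence. Together, [BM] and [W] give global mild solutions for subcritical measures. These solutions are more regular than ours, but the argument is much longer. Another route to global bounds, through Li–Yau estimates, is taken in [EFS].

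To my knowledge, the simplest previous proof for arbitrary measures is that of [FT]. It refines an argument of Fournier and Jourdain [FJ] for $M<2\pi$, and Tardy [T] carried it over to particle systems. It starts from global classical solutions of a regularized nonlinear equation and differentiates the two-particle moment with weight $|x-y|^\gamma/(1+|x-y|^\gamma)$. The resulting triple integral is symmetrized over three particles and controlled by a geometric inequality on triangles.

### What is new

The contribution is the proof, which simplifies [FT] in three ways.

1. **There is no auxiliary equation to solve.** A one-line recursion, started at $f_0$ itself, replaces the regularized equation, its classical solvability and the smoothing of the data.
2. **There is no two- or three-particle moment computation.** The attraction step is a convex combination of two exchangeable points. One use of convexity then gives (2) for the recursion, with no error term (Lemma 1).
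3. **The negative moments need no separate argument.** Integrating (2) in $\lambda$ gives (3) for exactly the range of $\gamma$ in [FT]. It gives the stronger bound (8) below, which holds at each time and around each point.

For mild solutions, the bound (2) follows from Wei's monotonicity formula [W]; see also Hsieh and Yu [HY, §1.3.1]. The idea of testing against Gaussians is Wei's. Those papers differentiate along a solution supplied by a local existence theory, whereas Lemma 1 is proved by convexity before any solution exists. Replacing a mean field by one random partner is a familiar numerical device, as in random batch methods [JLL]. As in [FT], we pass to the limit by showing that the diagonal carries no mass. No result of these papers is used below.

### Tools

Besides calculus and integration theory, we use three textbook facts about probability measures $\mu_n$ on $\mathbb R^2$. Vague convergence means convergence against compactly supported continuous functions.

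- **(F1)** Some subsequence converges vaguely to a measure of mass at most $1$ (Helly's theorem).
- **(F2)** If $\mu_n\to\mu$ vaguely and $\mu$ has mass $1$, then $\mu_n\to\mu$ weakly.
- **(F3)** If $\mu_n\to\mu$ weakly, then $(\mu_n\otimes\mu_n)(F)\to(\mu\otimes\mu)(F)$ for every bounded Borel $F$ that is continuous $\mu\otimes\mu$-almost everywhere [Bi, §2].

## 2. The recursion

Fix a time step $h\in(0,1]$ and put
$$
\varepsilon=\frac{Mh}{2\pi},\qquad \theta_h(x,y)=\frac{\varepsilon}{\varepsilon+|x-y|^2}.
$$
Let $\nu_0=f_0/M$. Given the probability measure $\nu_k$, take independent random vectors $X,Y,W$, where $X$ and $Y$ have law $\nu_k$ and $W$ is a centred Gaussian with covariance $2hI$. Writing $\theta=\theta_h(X,Y)$, define
$$
Z=(1-\theta)X+\theta Y,\qquad \nu_{k+1}=\text{law of }Z+W .
$$
The weight $\theta$ is symmetric in $(X,Y)$ and satisfies
$$
0\le\theta\le1,\qquad \theta\,|X-Y|^2\le\varepsilon. \tag{4}
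$$

The first lemma contains the whole non-explosion argument.

**Lemma 1.** *Fix $z\in\mathbb R^2$ and let $g_\tau(x)=e^{-|x-z|^2/(4\tau)}$. For all $\tau>0$ and $k\ge0$,*
$$
\nu_k(g_\tau)\le\Big(\frac{\tau}{\tau+kh}\Big)^{\alpha}.
$$

*Proof.* Expanding the square gives
$$
|Z-z|^2=(1-\theta)|X-z|^2+\theta|Y-z|^2-\theta(1-\theta)|X-Y|^2 .
$$
By (4), the subtracted term is at most $\varepsilon$. Since the exponential is convex,
$$
g_\tau(Z)\le e^{\varepsilon/(4\tau)}\big[(1-\theta)g_\tau(X)+\theta g_\tau(Y)\big].
$$
Exchanging $X$ and $Y$ shows that $\mathbb E[\theta g_\tau(Y)]=\mathbb E[\theta g_\tau(X)]$. Hence
$$
\mathbb E\,g_\tau(Z)\le e^{\varepsilon/(4\tau)}\,\nu_k(g_\tau)\qquad\text{for every }\tau>0. \tag{5}
$$

Put $q=\tau/(\tau+h)$. Convolving two planar Gaussians gives $\mathbb E\,g_\tau(x+W)=q\,g_{\tau+h}(x)$. Now apply (5) at $\tau+h$. Since $\frac{\varepsilon}{4(\tau+h)}=\frac{M}{8\pi}(1-q)$ and $e^{1-q}\le1/q$, we get
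$$
\nu_{k+1}(g_\tau)=q\,\mathbb E\,g_{\tau+h}(Z)
\le q\,e^{\frac M{8\pi}(1-q)}\,\nu_k(g_{\tau+h})
\le\Big(\frac\tau{\tau+h}\Big)^{\alpha}\nu_k(g_{\tau+h}).
$$
Iterate this inequality. The factors telescope, and $\nu_0(g_{\tau+kh})\le1$. ∎

The second lemma says that the recursion approximates (1). For a probability measure $\mu$, put
$$
L_\varphi(\mu)=\mu(\Delta\varphi)+\frac M2(\mu\otimes\mu)(H_\varphi).
$$
For $\varphi\in C_b^3$, put $[\varphi]=\|\nabla^2\varphi\|_\infty+\|\nabla^3\varphi\|_\infty$. Below, $C$ and the constants in $O(\cdot)$ depend only on $M$.

**Lemma 2.** *For all $\varphi\in C_b^3$ and $k\ge0$,*
$$
\big|\nu_{k+1}(\varphi)-\nu_k(\varphi)-hL_\varphi(\nu_k)\big|
\le C\,[\varphi]\,h\,\Big((\nu_k\otimes\nu_k)(\theta_h)+\sqrt h\Big). \tag{6}
$$

*Proof.* By the definitions of $\theta$ and $\varepsilon$,
$$
D:=Z-X=\theta\,(Y-X)=hM(1-\theta)K(X-Y).
$$
By (4), $|D|^2\le\varepsilon\theta\le4h\theta$, so $\mathbb E|D+W|^3=O(h^{3/2})$. Expand $\varphi(X+D+W)$ to second order at $X$. Since $W$ is centred, has covariance $2hI$ and is independent of $(X,Y)$,
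$$
\nu_{k+1}(\varphi)-\nu_k(\varphi)
=\mathbb E\big[D\cdot\nabla\varphi(X)\big]+h\,\nu_k(\Delta\varphi)+[\varphi]\,O\big(h\,\mathbb E\theta+h^{3/2}\big).
$$
Exchanging $X$ and $Y$ changes $D$ into $-D$. Therefore
$$
\mathbb E\big[D\cdot\nabla\varphi(X)\big]=\frac{hM}2\,\mathbb E\big[(1-\theta)H_\varphi(X,Y)\big].
$$
As $|H_\varphi|\le[\varphi]$, replacing $1-\theta$ by $1$ costs $[\varphi]\,O(h\,\mathbb E\theta)$. Finally, $\mathbb E\theta=(\nu_k\otimes\nu_k)(\theta_h)$. ∎

## 3. Proof of the theorem

Let $\mu^h_t=\nu_{\lfloor t/h\rfloor}$, where $(\nu_k)$ is the recursion with step $h$.

**Step 1: a limit.** Since $|L_\varphi|\le C[\varphi]$ and $\theta_h\le1$, summing (6) gives
$$
|\mu_t^h(\varphi)-\mu_s^h(\varphi)|\le C\,[\varphi]\,(|t-s|+h)\qquad\text{for }\varphi\in C_c^\infty. \tag{7}
$$
By (F1) and a diagonal argument, there is a sequence $h\to0$ along which $\mu^h_t$ converges vaguely for every rational $t\ge0$. All limits in $h$ are taken along this sequence.

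By (7), $\mu_t^h(\varphi)$ is then a Cauchy sequence for every $t\ge0$ and $\varphi\in C_c^\infty$. So $\mu_t^h$ has a vague limit $\mu_t$ for every $t\ge0$, with $\mu_0=f_0/M$ and
$$
|\mu_t(\varphi)-\mu_s(\varphi)|\le C\,[\varphi]\,|t-s|\qquad\text{for }\varphi\in C_c^\infty.
$$
Take $s=0$ and $\varphi=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ and $\chi(0)=1$. As $R\to\infty$ we have $[\varphi]\to0$, so $\mu_t$ has mass $1$. By (F2), $\mu^h_t\to\mu_t$ weakly and $t\mapsto\mu_t$ is weakly continuous. Set $f_t=M\mu_t$.

**Step 2: the estimates.** Lemma 1 with $k=\lfloor t/h\rfloor$ and $\tau=1/(4\lambda)$ gives (2) in the limit $h\to0$.

Put $p=1-\gamma/2$. The condition $M/(4\pi)<\gamma<2$ says exactly that $0<p<\alpha$. For $r\ge0$,
$$
r^{\gamma-2}=\frac1{\Gamma(p)}\int_0^\infty\lambda^{p-1}e^{-\lambda r^2}\,d\lambda,
$$
both sides being $+\infty$ at $r=0$. By (2) and Tonelli's theorem, for all $t>0$ and $z\in\mathbb R^2$,
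$$
\int|x-z|^{\gamma-2}f_t(dx)\le\frac M{\Gamma(p)}\int_0^\infty\frac{\lambda^{p-1}\,d\lambda}{(1+4\lambda t)^\alpha}
=B\,t^{\gamma/2-1},\qquad B=\frac{M\,\Gamma(\alpha-p)}{4^p\,\Gamma(\alpha)}. \tag{8}
$$
Integrating against $f_t(dz)\,dt$ gives (3) with $A_{M,\gamma}=2MB/\gamma$.

**Step 3: the equation.** Let $\varphi\in C_b^3$ and $t\ge0$. Summing (6) gives
$$
\Big|\mu_t^h(\varphi)-\mu_0(\varphi)-\int_0^{h\lfloor t/h\rfloor}L_\varphi(\mu^h_s)\,ds\Big|
\le C\,[\varphi]\int_0^t\Big((\mu_s^h\otimes\mu_s^h)(\theta_h)+\sqrt h\Big)\,ds. \tag{9}
$$
Fix $s>0$. Letting $\lambda\to\infty$ in (2) shows that $\mu_s$ has no atoms, so $\mu_s\otimes\mu_s$ gives no mass to the diagonal. By (F3), $L_\varphi(\mu_s^h)\to L_\varphi(\mu_s)$.

Next, $\theta_h\le\theta_\eta$ for $h\le\eta$, and the continuous functions $\theta_\eta$ decrease to the indicator of the diagonal as $\eta\downarrow0$. Hence
$$
\limsup_{h\to0}\,(\mu_s^h\otimes\mu_s^h)(\theta_h)\le\lim_{\eta\downarrow0}\,(\mu_s\otimes\mu_s)(\theta_\eta)=0 .
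$$
Both integrands in (9) are uniformly bounded, so dominated convergence yields
$$
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^tL_\varphi(\mu_s)\,ds .
$$
Multiplying by $M$ gives (1) for $\varphi\in C_b^3$.

Finally, let $\varphi\in C_b^2$. Its mollifications $\varphi_n$ lie in $C_b^3$, and $\varphi_n$, $\Delta\varphi_n$, $H_{\varphi_n}$ converge pointwise and boundedly to $\varphi$, $\Delta\varphi$, $H_\varphi$. So (1) holds for $\varphi$ as well. ∎
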